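\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pd}{\partial}
\title{The transversal wave equation and the noncommutative geodesic flow on arbitrary foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $(M,\F_M)$ be a compact connected foliated manifold of codimension $q\ge1$, with holonomy groupoid $G_M$. For Riemannian foliations, Kordyukov \cite{K1} described the wave group of the transverse signature operator. He derived from it a Poisson relation, an Egorov theorem and a description of the noncommutative geodesic flow. We extend all four results to arbitrary foliations. Here we state them for two geometric operators; the body of the paper treats a general class.

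\medskip\noindent
(I) Choose \emph{any} Riemannian metric on $M$, and let $D_H=d_H+d_H^*$ be the transverse signature operator. Put $X=M$, $\F=\F_M$ and $P=|D_H|$.

\medskip\noindent
(II) Let $X$ be the bundle of Euclidean metrics on the normal bundle of $\F_M$, let $\F$ be the lifted foliation, and let $Q$ be the hypoelliptic signature operator of Connes and Moscovici \cite{CM}. Put $P=(Q^2)^{1/4}$, for any nonnegative self-adjoint extension of $Q^2$.

\medskip
In case (I) we use the ordinary pseudodifferential calculus, and in case (II) the graded calculus of \cite{CM}. Let $p$ be the principal symbol of $P$, and $f_t$ its Hamiltonian flow on $\Omega=\{p>0\}$. The set $\Omega$ contains the punctured conormal bundle $\Sigma$ of $\F$. Let $G_N$ be the holonomy groupoid of the lift of $\F$ to $\Sigma$, and $\Psi^{\mu,-\infty}$ the class of transversal pseudodifferential operators of order $\mu$. Finally, let $\cR$ consist of the operators $R$ such that $(1+P)^jR(1+P)^j$ is of trace class for every $j$.

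\begin{thm}\label{A}
In both cases, let $B$ be a compactly supported pseudodifferential operator of order $0$ with microsupport in $\Omega$. On every bounded time interval,
\[e^{itP}B=W(t)+R(t),\]
where $W(t)$ is a graded Fourier integral operator associated with $f_t$, and $R(t)$ is a smooth family in $\cR$. In case (I), $W(t)$ is an ordinary Fourier integral operator of order $0$.
\end{thm}

For a transversal operator $K$ one can choose $B$ so that $e^{itP}K-W(t)K\in\cR$.

The first application concerns the distribution $\Theta_K(t)=\tr Ke^{itP}$. For a leafwise loop $\gamma$ in $M$ whose linear holonomy has eigenvalues $\mu_1,\dots,\mu_q$, put
\[\ell(\gamma)=\Big(\sum_{j=1}^q\log^2|\mu_j|\Big)^{1/2}.\]
Call $\gamma$ semisimple if its linear holonomy is diagonalizable over $\mathbb C$.

\begin{thm}\label{B}
In both cases, if $\Theta_K$ is singular at $t$, then $f_t(s(\gamma))=r(\gamma)$ for some $\gamma\in\supp K\subset G_N$.

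In case (II), every nonzero singular time equals $\pm\ell(\gamma)$ for a semisimple loop $\gamma$. Conversely, if $\gamma$ is semisimple, $\ell(\gamma)>0$ and no $\mu_j$ equals $1$, then $\Theta_K$ is singular at $\ell(\gamma)$ for some $K\in\Psi^{0,-\infty}$.
\end{thm}

In codimension one, the positive singular times in case (II) are therefore exactly the nonzero numbers $|\log|\mu_1||$.

The second application concerns $\alpha_t(K)=e^{itP}Ke^{-itP}$.

\begin{thm}\label{C}
The space $\Psi^{0,-\infty}+\cR$ is invariant under $\alpha_t$ for every foliation in case (II). In case (I) it is invariant if and only if the metric is bundle-like. Whenever it is invariant, so is each $\Psi^{\mu,-\infty}+\cR$, and principal symbols evolve by the parallel transport $\beta_t$ defined in Section~\ref{s:eg}.
\end{thm}

Let $\cA$ be the smooth convolution algebra of $\F$. Connes' unitary cotangent bundle $S^*\cA$ \cite{Co} is the $C^*$-algebra generated by the $\alpha_t(\cA)$ modulo compact operators, and $\alpha_t$ acts on it as the noncommutative geodesic flow.

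\begin{thm}\label{D}
In case (II), and in case (I) with a bundle-like metric, the principal symbol defines a homomorphism $\bar\sigma$ of $S^*\cA$ onto the $C^*$-algebra generated by the $\beta_t\sigma(\cA)$, and $\bar\sigma\alpha_t=\beta_t\bar\sigma$. It is an isomorphism if $G_M$ is Hausdorff and amenable.

In case (I), suppose that some leaf is not dense. Then $\bar\sigma$ is an isomorphism if and only if Molino's structural Lie algebra is solvable.
\end{thm}

The closest earlier results are Kordyukov's: the trace formula \cite{K3}, and the Egorov theorems for scalar operators \cite{K4} and for vector bundles \cite{K5}. All assume a holonomy invariant symbol in the ordinary calculus, which for $D_H$ means a Riemannian foliation. The class $\cR$ is that of \cite{K4}. The stronger remainders asserted in Theorems 1.1 and 1.3 of \cite{K1} are not attainable in general (Proposition~\ref{counter}).

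Our use of Duhamel's formula, transport equations and wave packets follows \cite{K1,K4,K5}. The transversal graded calculus is due to Benameur and Heitsch \cite{BH}, and quasi-homogeneous bicharacteristics go back to Lascar \cite{La}. Golse and Leichtnam \cite{GL} obtained trace formulas from Connes' flow in several examples, and we claim no priority for special cases treated there. The amenability argument adapts one used for crossed products in \cite{SSS}.

Two questions are not settled here. One is the converse in Theorem~\ref{B} for loops with an eigenvalue $1$. The other is the injectivity of $\bar\sigma$ for nonamenable foliations outside the last assertion of Theorem~\ref{D}; see Remark~\ref{open}.

Sections~\ref{s:wave}--\ref{s:nc} contain the general forms of the four theorems. Section~\ref{s:seq} supplies the properties of the symbol map used in them. Section~\ref{s:geo} treats the operators (I) and (II) and completes the proofs of Theorems~\ref{A}--\ref{D}.

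\section{Wave group}\label{s:wave}

In Sections~\ref{s:wave}--\ref{s:seq}, $X$ is an $n$-dimensional manifold, possibly noncompact, and $E$ is a Hermitian bundle on $X$. We are given integrable subbundles $F\subset V\subset TX$, with $F\ne TX$. Let $\F$ be the foliation tangent to $F$ and $G$ its holonomy groupoid, which need not be Hausdorff. Operators act on $E$-valued half-densities, and trivializations of $E$ are unitary.

We use coordinates $(x,y,z)$ in which $\pd_x$ spans $F$ and $\pd_x,\pd_y$ span $V$. The dual variables are $(\xi,\eta,\zeta)$, and we abbreviate
\[v=(x,y),\quad\theta=(\xi,\eta),\qquad w=(y,z),\quad\omega=(\eta,\zeta).\]
Let $\mathcal T$ be $V^*\oplus(TX/V)^*$ without its zero section, and let $\Sigma=\{\xi=0\}\subset\mathcal T$. The words \emph{homogeneous} and \emph{conic} refer to the dilations $(\theta,\zeta)\mapsto(\rho\theta,\rho^2\zeta)$. A \emph{compact cone} is a closed conic set with compact projection to $X$.

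Let $\Psi^\mu$ be the class of classical operators of \cite{BG,CM}. Their local symbols satisfy
\[|\pd_{v,z}^\alpha\pd_\theta^\beta\pd_\zeta^\gamma b|\le C\lambda^{\mu-|\beta|-2|\gamma|},\qquad\lambda=(1+|\theta|^4+|\zeta|^2)^{1/4},\]
and expand in homogeneous terms of degrees $\mu,\mu-1,\dots$. The subscript $c$ indicates a compactly supported kernel, and \emph{smoothing} means that the kernel is in $C_c^\infty$.

We use the following standard facts. The classes $\Psi^\mu$ are coordinate invariant, and the usual formulas for products and adjoints hold. The principal symbol $\sigma$ and the microsupport $\WF$ are defined on $\mathcal T$. An element of $\Psi^0_c$ is bounded on $L^2$, and its essential norm is the supremum of its principal symbol. For $V=TX$ the variable $z$ is absent, and this is the ordinary calculus.

Our first hypothesis is the following.

\medskip\noindent
(H1) $P=A^{1/m}$, where $m\ge2$ is an integer and $A\ge0$ is a self-adjoint extension of a properly supported operator $A_0\in\Psi^m$ with domain $C_c^\infty$. The principal symbol $a$ of $A_0$ is scalar, and is positive on $\Sigma$.

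\medskip
Put $\Omega=\{a>0\}$, $p=a^{1/m}$ and
\[H_p=\pd_\theta p\cdot\pd_v-\pd_vp\cdot\pd_\theta.\]
A change of coordinates acts on $(v,\theta)$ by a cotangent lift depending on $z$, and on $(z,\zeta)$ independently of $(v,\theta)$. So $H_p$ is a well defined vector field on $\Omega$. Its flow $f_t$ commutes with dilations. We also assume:

\medskip\noindent
(H2) Every trajectory of $H_p$ starting on $\Sigma$ exists in $\Omega$ for all time.

\begin{defn}
Put $\Lambda=(1+A)^{1/m}$ and $\cH^\infty=\bigcap_j\operatorname{Dom}\Lambda^j$. Let $\cR$ be the Fr\'echet space of operators $R$ with $\Lambda^jR\Lambda^j$ of trace class for all $j$. We write $T\equiv T'$ if $T-T'\in\cR$. An operator is \emph{tame} if it and its adjoint act continuously on $\cH^\infty$.
\end{defn}

Tame operators form an algebra that contains $P$ and $e^{itP}$ and has $\cR$ as an ideal. Given $j$, the operator $\Lambda^jC\Lambda^j$ is of trace class for all $C\in\Psi_c^{-N}$ once $N$ is large. Indeed, $(1+A_0)^jC(1+A_0)^j$ then has a compactly supported kernel of high regularity. In particular, smoothing operators lie in $\cR$.

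\begin{lem}\label{tame}
Let $B\in\Psi_c^\mu$ and $\WF(B)\subset\Omega$. Then $B$ maps $\cH^\infty$ continuously to $C_c^\infty$, and so is tame. If $B\equiv0$, then $B$ is smoothing.
\end{lem}

\begin{proof}
By ellipticity on $\Omega$, for every $N$ we have
\begin{equation}\label{param}
B=B_N(1+A_0)^N+S_N,\qquad B_N\in\Psi_c^{\mu-mN},
\end{equation}
with $S_N$ smoothing. On $\cH^\infty$ the operator $A$ agrees with $A_0$ acting on distributions. This gives the first assertion. If $B\equiv0$, then every $(1+A_0)^NB$ is bounded on $L^2$, so the homogeneous terms of the symbol of $B$ vanish one after another.
\end{proof}

\begin{lem}\label{root}
For each compact cone $\Gamma\subset\Omega$ there is $P_0\in\Psi^1_c$ such that
\[PB\equiv P_0B,\qquad BP\equiv BP_0\]
for all $B\in\Psi^\mu_c$ with $\WF(B)\subset\Gamma$. Microlocally near $\Gamma$ we have $\sigma(P_0)=p$ and $P_0^m=A_0$.
\end{lem}

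\begin{proof}
First let $B\in\Psi_c^0$ with $\WF(B)\subset\Omega$. We find $B'\in\Psi_c^1$ with $PB\equiv B'$, $\WF(B')\subset\Omega$ and $\sigma(B')=p\sigma(B)$, by Seeley's method \cite{Se}. We may assume that $B=\Op(b)\psi$ in one chart, with $\psi$ a cutoff and $b$ supported in a compact cone in $\Omega$.

For $\tau\ge0$, solve $(A_0+\tau)C=B$ term by term. The terms are finite sums
\[c_j(\tau)=\sum_{l\ge1}b_{jl}(a+\tau)^{-l},\qquad c_0=\sigma(B)(a+\tau)^{-1}.\]
Here $b_{jl}$ is independent of $\tau$ and homogeneous of degree $m(l-1)-j$, and we cut it off near the zero section. The $c_j(\tau)$ are symbols of order $-m-j$, uniformly in $\tau$. Put $C_N(\tau)=\Op(\sum_{j<N}c_j(\tau))\psi$. Then $E_N(\tau)=B-(A_0+\tau)C_N(\tau)$ is bounded in $\Psi_c^{-N}$.

The formula $P=c\int_0^\infty\tau^{1/m-1}A(A+\tau)^{-1}d\tau$, with $c=\pi^{-1}\sin(\pi/m)$, gives
\[PB=cA_0\int_0^\infty\tau^{1/m-1}C_N(\tau)\,d\tau+c\int_0^\infty\tau^{1/m-1}A(A+\tau)^{-1}E_N(\tau)\,d\tau.\]
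Integration turns $(a+\tau)^{-l}$ into a multiple of $a^{1/m-l}$. So the first term is classical of order $1$, with principal symbol $p\sigma(B)$. We have $\|A(A+\tau)^{-1}\Lambda^{-m}\|\le(1+\tau)^{-1}$. Hence, for $N$ large in terms of $j$, the second term remains of trace class after multiplication by $\Lambda^j$ on both sides. An asymptotic sum as $N\to\infty$ gives $B'$.

Now choose $B_0$ with $\WF(B_0)\subset\Omega$, equal to $1$ microlocally near a larger cone $\Gamma'$, and put $P_0=B_0'$. If $\WF(B)\subset\Gamma'$, then $PB\equiv PB_0B\equiv P_0B$. It follows that $A_0B\equiv P_0^mB$ and $B^*P_0B\equiv B^*PB\equiv B^*P_0^*B$. By Lemma~\ref{tame}, $P_0^m=A_0$ and $P_0=P_0^*$ microlocally in the interior of $\Gamma'$. Taking adjoints gives $BP\equiv BP_0$.
\end{proof}

\begin{defn}
An \emph{elementary graded Fourier integral operator} is an operator given in a chart by
\begin{equation}\label{fio}
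Wu(v,z)=(2\pi)^{-n}\int e^{i\phi+iz\zeta}\,b\;\widehat{\psi u}(\theta,\zeta)\,d\theta\,d\zeta.
\end{equation}
Here $\psi$ is a cutoff, $b(v,z,\theta,\zeta)$ is a classical symbol of order $0$ supported in a compact cone, and $\phi(v,z,\theta,\zeta)$ is real and homogeneous of degree $1$. The operator is associated with $f_t$ if, near $\supp b$,
\[f_t(v,z,\pd_v\phi,\zeta)=(\pd_\theta\phi,z,\theta,\zeta).\]
A \emph{graded Fourier integral operator associated with $f_t$} is a finite sum of products of elementary ones associated with $f_{t_1},\dots,f_{t_N}$, where $\sum t_j=t$.
\end{defn}

For $V=TX$ these operators belong to H\"ormander's class $I^0$ for the graph of $f_{-t}$, by the composition theorem \cite[\S25.2]{H}.

\begin{lem}\label{wkb}
Let $\phi$ and $b$ be as in \eqref{fio}, with $(\pd_v\phi,\zeta)\ne0$ on $\supp b$. Let $C\in\Psi^\nu$ have principal symbol $c$. Then $e^{-i\phi-iz\zeta}C(e^{i\phi+iz\zeta}b)$ is a classical symbol with expansion
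\[cb+(\pd_\theta c\cdot D_v+c_1)b+\sum_{j\ge2}L_jb.\]
Here $c$ and $\pd_\theta c$ are evaluated at $(v,z,\pd_v\phi,\zeta)$. The matrix $c_1$ has degree $\nu-1$, and $L_j$ is a differential operator in $(v,z)$ of degree $\nu-j$. All coefficients vanish where $(v,z,\pd_v\phi,\zeta)\notin\WF(C)$.
\end{lem}

\begin{proof}
Write $u=(v,z)$ and let $\tilde c$ be the complete symbol of $C$. At the point $(\rho\theta,\rho^2\zeta)$, with $(\theta,\zeta)$ on the unit sphere, the expression equals
\[\Big(\frac\rho{2\pi}\Big)^n\iint e^{i\rho[(u-u')\vartheta+\phi(u')-\phi(u)]}\,\tilde c\big(u,\rho\vartheta_v,\rho^2(\zeta+\rho^{-1}\vartheta_z)\big)\,b(u')\,du'\,d\vartheta.\]
The region where $\vartheta$ is away from $\pd\phi(u')$ contributes $O(\rho^{-\infty})$, by integration by parts in $u'$. In the remaining region $(\vartheta_v,\zeta)\ne0$. There the factor $\tilde c$ expands in powers of $\rho^{-1}$, with leading term $\rho^\nu c(u,\vartheta_v,\zeta)$. The only critical point is $u'=u$, $\vartheta=\pd\phi(u)$, and it is nondegenerate. Stationary phase with parameters gives the expansion. No derivative $D_zb$ occurs in the second term, because the leading term is independent of $\vartheta_z$.
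\end{proof}

\begin{thm}\label{wave}
Assume (H1). Let $B\in\Psi_c^0$, and suppose that $f_t$ is defined on $\WF(B)\subset\Omega$ for $|t|\le T$. Then, for $|t|\le T$,
\[e^{itP}B=W(t)+R(t),\]
where $W(t)$ is a graded Fourier integral operator associated with $f_t$ and $R(t)$ is smooth with values in $\cR$.

If $C\in\Psi_c^0$, $\WF(C)\subset\Omega$ and $\WF(C)\cap f_{-t_0}\WF(B)=\emptyset$, then $Ce^{itP}B$ is smooth with values in $\cR$ near $t_0$.
\end{thm}

\begin{proof}
Choose a compact cone $\Gamma\subset\Omega$ whose interior contains all the sets $f_t\WF(B)$. Choose $B'$ microsupported in $\Omega$ and equal to $1$ near $\Gamma$, and take $P_0$ for the cone $\WF(B')$.

We first treat $|t|\le\varepsilon$, with $\varepsilon$ depending only on $\Gamma$, for any $B$ microsupported in $\Gamma$. By a partition of unity we may work in a small cone in one chart. Solve
\[\pd_t\phi=p(v,z,\pd_v\phi,\zeta),\qquad\phi|_{t=0}=v\cdot\theta,\]
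with $(z,\zeta)$ as parameters. The solution is homogeneous of degree $1$ and generates $f_t$.

By Lemma~\ref{wkb}, the equation $(D_t-P_0)W=0$ for an operator \eqref{fio} becomes a sequence of linear transport equations along $\pd_t-\pd_\theta p\cdot\pd_v$ for the homogeneous terms of $b$. Solve them with the symbol of $B$ as initial data, and sum asymptotically. Then $W(0)-B$ and $(D_t-P_0)W(t)$ are smoothing.

The function $\pd_\theta\phi$ is constant along the transport field. So Lemma~\ref{wkb} also shows that
\begin{equation}\label{loc}
CW(t)\text{ is smoothing if }\WF(C)\cap f_{-t}\WF(B)=\emptyset.
\end{equation}
In particular, $W-B'W$ is smoothing.

On $\supp b$, the gradient of $\phi+z\zeta$ in $(v,z)$ has length at least $c\lambda$, and its higher derivatives are $O(\lambda)$. Integration by parts shows that $W^*$ preserves $C_c^\infty$. By Lemma~\ref{tame}, $W^*$ therefore maps $\cH^\infty$ to $C_c^\infty$, and so $\cR W\subset\cR$. Thus
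\[PW\equiv PB'W\equiv P_0B'W\equiv P_0W,\]
smoothly in $t$. Hence the derivative of $e^{-itP}W(t)$ is a smooth family in $\cR$. Integrating gives $e^{itP}B\equiv W(t)$. In particular, $W(t)$ is tame.

For general $t_0$, fix $N>T/\varepsilon$. Put $B_0=B$. Choose $B_j$ equal to $1$ near $f_{-t_0/N}\WF(B_{j-1})$ and microsupported in a small neighbourhood of $f_{-jt_0/N}\WF(B)$. Let $W_j(t)$ be the short time parametrix for $e^{itP}B_j$. By \eqref{loc} and induction,
\[e^{itP}B\equiv W_{N-1}(t/N)\cdots W_0(t/N)\]
for $t$ near $t_0$. A partition of unity in $t$ gives the first assertion. The second follows from \eqref{loc} for $W_{N-1}$, if the neighbourhoods are small enough.
\end{proof}

\section{Singularities of the wave trace}\label{s:tr}

Let $\F_N$ be the foliation of $\Sigma$ with plaques $(w,\omega)=\mathrm{const}$. Its holonomy groupoid is $G_N=G\ltimes\Sigma$. Two charts $(x,w)$ and $(x',w)$ are \emph{compatible} if a continuous family of leafwise paths joins their plaques with equal $w$. They give a chart $(x,x',w,\omega)$ of $G_N$, with range $r=(x,w,\omega)$ and source $s=(x',w,\omega)$.

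An \emph{elementary transversal operator} of order $\mu$ has the form
\[Ku(x,w)=\int k(x,x',w,D_w)\,\psi(w)u(x',w)\,dx'.\]
Here $k(x,x',w,\omega)$ is a classical graded symbol of order $\mu$, compactly supported in $(x,x',w)$, and $\psi=1$ near its support. We write $\supp K\subset G_N$ for the conic support of the homogeneous terms of $k$.

The class $\Psi^{\mu,-\infty}$ consists of finite sums of such operators and smoothing operators. For a sum, $\supp K$ denotes the union of the supports of the summands. These classes are invariant under changes of compatible charts and form a filtered involutive algebra \cite{K2,BH}. This is the calculus in $w$ with $x,x'$ as parameters, and it does not require $G$ to be Hausdorff. If $E$ is holonomy equivariant, the convolution operators $R_E(k)$, $k\in C_c^\infty(G)$, lie in $\Psi^{0,-\infty}$.

The next lemma is proved in \cite{K5} for $V=TX$.

\begin{lem}\label{comp}
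Let $K$ be elementary of order $\mu$. Let $B\in\Psi^\nu$ be properly supported, with symbols $b$ and $b'$ in the two charts. Modulo smoothing operators, $BK$ and $KB$ are elementary of order $\mu+\nu$, with symbols
\begin{gather*}
\sum_{\alpha,\beta}\frac1{\alpha!\beta!}\,\pd_\xi^\alpha\pd_\omega^\beta b(x,w,0,\omega)\,D_x^\alpha D_w^\beta k,\\
\sum_{\alpha,\beta}\frac1{\alpha!\beta!}\,(-D_{x'})^\alpha\big[\pd_\omega^\beta k\;\pd_\xi^\alpha D_w^\beta b'(x',w,0,\omega)\big].
\end{gather*}
\end{lem}

\begin{proof}
The Fourier transform of $k$ in $x$ is a symbol in $(w,\omega)$ whose seminorms decay rapidly in $\xi$. We have
\[\lambda(0,\omega)\le\lambda(\xi,\omega)\le C(1+|\xi|)\lambda(0,\omega).\]
So the $N$th Taylor remainder of $b$ at $\xi=0$ is a symbol of order $\nu-N$ in $(w,\omega)$, with seminorms of polynomial growth in $\xi$. Compose in $w$ and integrate over $\xi$ to obtain the first formula. The second is obtained in the same way, after integrating by parts in $x'$.
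\end{proof}

In particular, $BK-K$ is smoothing if $B=1$ near $r(\supp K)$, and $KB-K$ is smoothing if $B=1$ near $s(\supp K)$. Since $\Sigma\subset\Omega$, Lemma~\ref{tame} shows that $K$ is tame. By \eqref{param}, $K\Lambda^{-N}$ is of trace class for large $N$. Thus $\Theta_K(t)=\tr Ke^{itP}$ is a distribution on $\mathbb R$.

\begin{thm}\label{poisson}
Assume (H1) and (H2), and let $K\in\Psi^{\mu,-\infty}$. If no $\gamma\in\supp K$ satisfies $f_{t_0}(s(\gamma))=r(\gamma)$, then $\Theta_K$ is smooth near $t_0$.
\end{thm}

\begin{proof}
Elements of $\cR$ have smooth wave traces. So, by a partition of unity, we may assume that $K$ is elementary with small support. Then $K\equiv BKC$, where $B,C\in\Psi^0_c$ are microsupported in small neighbourhoods of $r(\supp K)$ and $s(\supp K)$. By hypothesis we can arrange that $\WF(C)\cap f_{-t_0}\WF(B)=\emptyset$. After integration against a test function, cyclicity of the trace gives
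\[\tr BKCe^{itP}=\tr K(Ce^{itP}B).\]
The right side is smooth near $t_0$ by Theorem~\ref{wave}.
\end{proof}

\section{Egorov type theorem}\label{s:eg}

The leaves of $\F_N$ without holonomy have dense union \cite{EMT}. Over such a leaf $L$, the groupoid $G_N$ is $L\times L$. For $K\in\Psi^{\mu,-\infty}$, the half-densities $k_\mu|dx|^{1/2}|dx'|^{1/2}$ given by the leading terms of its summands add up to a kernel $\sigma_L(K)$ on $L\times L$. By Proposition~\ref{symbol} below, the family $\sigma(K)=(\sigma_L(K))_L$ depends only on $K$ and $\mu$. Let $\cS^\mu$ be the space of these families.

We now introduce the invariance hypothesis.

\medskip\noindent
(H3) $p|_\Sigma$ is constant along the leaves of $\F_N$.

\medskip
Under (H3), $H_p$ is tangent to $\Sigma$, and its $(w,\omega)$-components there do not depend on $x$. So $f_t$ preserves $\F_N$ and lifts to a flow $F_t$ on $G_N$. Its generator is
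\[\hat H=\pd_\xi p\cdot\pd_x+\pd_\xi p'\cdot\pd_{x'}+\pd_\eta p\cdot\pd_y-\pd_yp\cdot\pd_\eta.\]
Here primes refer to the second chart, and all coefficients are taken at $\xi=0$.

Let $a_{m-1}$ be the second term of the symbol of $A_0$ in a chart, and put
\[c=\frac1{mp^{m-1}}\Big(a_{m-1}-\frac1{2i}\pd_v\cdot\pd_\theta a\Big).\]
This matrix is Hermitian, because $A_0$ is symmetric. As in \cite{JS,K5}, define a partial connection along $\hat H$ by
\begin{equation}\label{L}
\cL k=\operatorname{Lie}_{\hat H}k+i(ck-kc').
\end{equation}

For elementary $K$, the leading term of $i[A_0,K]$ cancels by (H3). A derivative in $\zeta$ lowers the order by two. So Lemma~\ref{comp} gives the next term as
\[\pd_\xi a\cdot\pd_xk+\pd_{x'}\cdot(k\,\pd_\xi a')+\pd_\eta a\cdot\pd_yk-\pd_ya\cdot\pd_\eta k+i(a_{m-1}k-ka'_{m-1}),\]
where $k=k_\mu$. That is,
\begin{equation}\label{comm}
\sigma(i[A_0,K])=mp^{m-1}\cL\sigma(K).
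\end{equation}
Hence $\cL$ does not depend on the compatible charts, although $c$ does.

\begin{defn}
The \emph{transversal bicharacteristic flow} $\beta_t=e^{t\cL}$ on $\cS^\mu$ is the parallel transport of $\cL$ along $F_t$.
\end{defn}

\begin{lem}\label{unitary}
For each leaf $L$ without holonomy, $(\beta_tk)_L$ is unitarily equivalent to $k_{f_tL}$.
\end{lem}

\begin{proof}
Write $\beta_tk(\gamma)=T_t(\gamma)\big(F_t^*k(\gamma)\big)$. In compatible charts and for small $t$, formula \eqref{L} gives
\[T_t(\gamma)b=u_t(r(\gamma))\,b\,u'_t(s(\gamma))^*.\]
Here $u_t$ is the unitary solution of $\pd_tu_t=iu_t\,(c\circ f_t)$, $u_0=1$. Using three compatible charts, we see that $T_t$ respects products and adjoints for small $t$. Subdividing the time interval extends this to all $t$.

Fix $\nu_0\in L$. The map $T_t(\nu_0,\nu_0)$ is an isomorphism of matrix $*$-algebras, so it is implemented by a unitary $u(\nu_0)$. Then $T_t(\nu,\nu_0)b=u(\nu)bu(\nu_0)^*$ for a unique unitary $u(\nu)$, and $T_t(\nu,\nu')b=u(\nu)bu(\nu')^*$. The required unitary is $u$ composed with the pullback of half-densities by $f_t$.
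\end{proof}

\begin{thm}\label{egorov}
Assume (H1) and (H2).

(1) If (H3) holds and $K\in\Psi^{\mu,-\infty}$, there are $K(t)\in\Psi^{\mu,-\infty}$ such that $\alpha_t(K)-K(t)$ is smooth with values in $\cR$, and $\sigma(K(t))=\beta_t\sigma(K)$.

(2) If (H3) fails, then $\alpha_t(K)\notin\Psi^{0,-\infty}+\cR$ for some $t$ and some $K\in\Psi^{0,-\infty}$.
\end{thm}

\begin{proof}
(1) Fix $T$. By compactness and a partition of unity, we may assume that $K$ is elementary and that $[-T,T]$ splits into finitely many intervals, on each of which $F_{-t}\supp K$ stays in one chart of $G_N$. It suffices to treat one such interval, starting at $0$. The construction is then repeated in the next chart, and a partition of unity in $t$ removes the restriction $|t|\le T$.

Choose $B$ microsupported in $\Omega$ and equal to $1$ near the ranges and sources of all the sets $F_{-t}\supp K$. Take $P_0$ for the cone $\WF(B)$. By Lemma~\ref{comp}, commutation with $P_0$ preserves the order of an operator $K'$ supported in these sets. Formula \eqref{comm} and the identity
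\[[P_0^m,K']=\sum_{j=0}^{m-1}P_0^j[P_0,K']P_0^{m-1-j}\]
give $\sigma(i[P_0,K'])=\cL\sigma(K')$.

The equation $\dot K(t)=i[P_0,K(t)]$ therefore reads
\[\pd_tk_{\mu-j}=\cL k_{\mu-j}+g_j,\qquad j=0,1,\dots,\]
where $g_0=0$ and $g_j$ is a linear differential expression in $k_\mu,\dots,k_{\mu-j+1}$. Solve these equations successively, with the symbol of $K$ as initial data. The solutions are supported in $F_{-t}\supp K$. An asymptotic sum gives $K(t)$ with principal symbol $\beta_t\sigma(K)$, such that $K(0)-K$ and $\dot K-i[P_0,K]$ are smoothing.

Since $BK(t)\equiv K(t)\equiv K(t)B$, Lemma~\ref{root} gives $[P,K(t)]\equiv[P_0,K(t)]$, smoothly in $t$. So the derivative of $\alpha_{-t}(K(t))$ is a smooth family in $\cR$. Integration proves (1).

(2) Choose $\nu\in\Sigma$ with $\pd_xp(\nu)\ne0$. Then $f_{-t}\nu\notin\Sigma$ for some small $t$. Choose $B$ equal to $1$ near $\nu$, with $f_{-t}\WF(B)\cap\Sigma=\emptyset$. Choose $K\in\Psi^{0,-\infty}$ with $\sigma(K)\ne0$ and $K\equiv BK$.

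Suppose that $\alpha_t(K)\equiv K'\in\Psi^{0,-\infty}$. There is $C$ with $K'\equiv CK'$, whose microsupport lies in $\Omega$ and misses $f_{-t}\WF(B)$. By Theorem~\ref{wave},
\[\alpha_t(K)\equiv(Ce^{itP}B)Ke^{-itP}\equiv0.\]
Thus $K$ is compact, which contradicts Proposition~\ref{symbol}.
\end{proof}

\section{The noncommutative geodesic flow}\label{s:nc}

Assume (H1)--(H3). Let $\bar\Psi$ be the norm closure of $\Psi^{0,-\infty}$. It contains the ideal $\cK$ of compact operators. Let $\bar\cS$ be the completion of $\cS^0$ for the norm $\sup_L\|k_L\|$.

\begin{thm}\label{flow}
The group $\alpha_t$ acts on $\bar\Psi/\cK$, and $\beta_t$ acts on $\bar\cS$. The symbol induces an equivariant surjection $\bar\sigma:\bar\Psi/\cK\to\bar\cS$. It is an isomorphism if $G$ is Hausdorff and amenable.
\end{thm}

\begin{proof}
By Theorem~\ref{egorov}, $\alpha_t$ preserves $\bar\Psi$. By Lemma~\ref{unitary}, $\beta_t$ is isometric. Proposition~\ref{symbol} gives a homomorphism $\bar\sigma$ with dense range, which is therefore onto. Theorem~\ref{egorov} gives equivariance on a dense subalgebra. The last assertion is Proposition~\ref{exact}.
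\end{proof}

Suppose that $E$ is holonomy equivariant, and let $\cA=R_E(C_c^\infty(G))$. Then $S^*\cA\subset\bar\Psi/\cK$, and Theorem~\ref{flow} restricts to $S^*\cA$. The next result holds equally for any subalgebra of $\bar\Psi/\cK$ that contains the image of $\cA$.

\begin{thm}\label{solv}
In case (I), let the metric be bundle-like, and let $\mathfrak g$ be the structural Lie algebra. If $\mathfrak g$ is solvable, then $\bar\sigma$ is injective. If $\mathfrak g$ is not solvable and some leaf is not dense, then $\bar\sigma$ is not injective on $S^*\cA$.
\end{thm}

\begin{proof}
We use Molino's theory \cite{Mo}. The groupoid $G$ is Hausdorff. The lifted foliation on the transverse orthonormal frame bundle $\hat M$ is transversally parallelizable, and its leaves are the holonomy covers of the leaves of $\F$. Its leaf closures are the fibres of a bundle. Locally over the base, the lifted foliation is the product of a Lie $\mathfrak g$-foliation and a ball foliated by points.

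Let $\mathfrak g$ be solvable. The holonomy groupoid of a Lie $\mathfrak g$-foliation on a compact manifold is equivalent to the action groupoid of a countable subgroup of the simply connected group with Lie algebra $\mathfrak g$. This subgroup is solvable, so the groupoid is amenable \cite{ADR}. A partition of unity on the base patches the approximate invariant means, so $G\ltimes\hat M$ is amenable. Average these means over the fibres of $\hat M\to M$, whose Haar measures $G$ preserves. This shows that $G$ is amenable, and Theorem~\ref{flow} applies.

Let $\mathfrak g$ be nonsolvable. Carri\`ere's theorem \cite{Ca} (see also \cite[\S1.3]{AM}) states that the holonomy covers are F\o lner if and only if $\mathfrak g$ is solvable. These covers are uniformly bi-Lipschitz to one another: use $O(q)$, the foliated flows of the parallelism, and the compactness of $\hat M$. By Cheeger's inequality, their Laplacians therefore satisfy $\Delta\ge\varepsilon^2$ for a common $\varepsilon>0$.

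Take an even $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi\ge0$ and $\int\varphi=1$. The kernels of $\hat\varphi(\sqrt\Delta)$ on the holonomy covers define $k\in C_c^\infty(G)$ \cite{Roe}, whose leafwise integrals equal $\hat\varphi(0)=1$. A leaf $L$ of $\F_N$ without holonomy is a holonomy cover, and the holonomy action trivializes $E$ unitarily over it. Hence
\[\|\sigma(R_E(k))\|\le\sup_{\tau\ge\varepsilon}|\hat\varphi(\tau)|<1.\]
On the other hand, $R_E(k)$ fixes every continuous function that is constant on leaves. The distance to the closure of a nondense leaf is a nonconstant function of this kind. Its powers span a space of infinite dimension, so $R_E(k)$ has essential norm at least $1$. Thus $\bar\sigma$ is not isometric on $S^*\cA$, and so is not injective.
\end{proof}

\begin{rem}\label{open}
Consider the suspension of a finitely generated dense subgroup $\Gamma_0\subset SU(2)$ acting by translations. Its leaves are dense. Let $\pi_j$ be the irreducible representations of $SU(2)$. The essential norm of $b\in\mathbb C\Gamma_0$ on $L^2(SU(2))$ is $\limsup_j\|\pi_j(b)\|$. So injectivity of $\bar\sigma$ would give
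\[\limsup_j\|\pi_j(b)\|\le\|b\|_{C_r^*(\Gamma_0)}\qquad\text{for all }b.\]
This is a strong form of the optimal spectral gap problem studied in \cite{GJS}. We do not know whether it ever holds.
\end{rem}

\section{The short exact sequence}\label{s:seq}

The following proposition uses only the calculus of Section~\ref{s:tr}. Its proof adapts \cite[\S6]{K1}.

\begin{prop}\label{symbol}
The symbol $\sigma(K)$ is well defined, and $\sigma$ respects products and adjoints. For $K\in\Psi^{0,-\infty}$ and each leaf $L$ without holonomy, $\|\sigma_L(K)\|\le\|K\|_{\rm ess}$.
\end{prop}

\begin{proof}
Fix a plaque $(w_0,\eta_0,\zeta_0)$ of $L$. Let $d$ be the codimension of $\F$, and take $\chi\in C_c^\infty(\mathbb R^d)$ with $\|\chi\|_2=1$. Put
\[\varphi_\rho(w)=\rho^{d/4}\chi(\rho^{1/2}(w-w_0))\,e^{i\rho y\eta_0+i\rho^2z\zeta_0}.\]
Its Fourier transform is concentrated within distance $O(\rho^{1/2})$ of $(\rho\eta_0,\rho^2\zeta_0)$. Hence, for every compactly supported scalar graded operator $B$ of order $\mu$ in the variables $w$,
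\begin{equation}\label{packet}
\|\rho^{-\mu}B\varphi_\rho-\sigma(B)(w_0,\omega_0)\varphi_\rho\|\to0\qquad(\rho\to\infty).
\end{equation}
This property is coordinate invariant. Families that have it at distinct points $(w_0,\omega_0)$ are asymptotically orthogonal, as one sees by testing with a symmetric $B$ of order $1$.

Since $L$ has no holonomy, transport along $L$ gives, on each plaque $\Pi$ and for large $\rho$, a well defined transversal half-density $\varphi^\Pi_\rho$. Write a smooth compactly supported half-density $u$ on $L$ as a finite sum $\sum u_\Pi$ over plaques, and put $u_\rho=\sum u_\Pi(x)\varphi_\rho^\Pi(w)$. Up to $o(1)$ in $L^2$, this does not depend on the choices.

By asymptotic orthogonality, $\|u_\rho\|\to\|u\|$. Also $u_\rho\to0$ weakly. Applying \eqref{packet} with parameters $x,x'$ to each elementary summand of $K$ gives
\[\|\rho^{-\mu}Ku_\rho-(\sigma_L(K)u)_\rho\|\to0.\]
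Thus $K$ determines $\sigma_L(K)$. For $\mu=0$, weak convergence gives $\|\sigma_L(K)u\|\le\|K\|_{\rm ess}\|u\|$. The rules for products and adjoints follow from those of the calculus in $w$.
\end{proof}

\begin{prop}\label{exact}
Assume (H1) and (H3), and put $S=\Sigma\cap\{p=1\}$. If $G$ is Hausdorff and amenable, the sequence
\[0\to\cK\to\bar\Psi\to\bar\cS\to0\]
is exact. For the trivial line bundle, $\bar\cS=C_r^*(G\ltimes S)$.
\end{prop}

\begin{proof}
Embed $E$ in a trivial bundle. Injectivity passes to matrix algebras, so we may assume that $E$ is the trivial line bundle. Since $G$ is Hausdorff, $\cS^0=C_c^\infty(G\ltimes S)$. The norm of the regular representation at $\nu$ is lower semicontinuous in $\nu$, and leaves without holonomy are dense. So the norm on $\cS^0$ is the reduced norm.

Suppose that $\sigma(K)=0$. Multiply the symbols of the summands of $K$ by a fine partition of unity on $G$, and collect the pieces in common charts. Each collected piece has zero leading term. So $K\in\Psi^{-1,-\infty}$, and $K$ is compact. Therefore $\sigma(K)\mapsto K\bmod\cK$ is a well defined $*$-homomorphism
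\[\iota:C_c^\infty(G\ltimes S)\to\bar\Psi/\cK.\]

For elementary $K$, expand its symbol in Fourier series in $x$ and $x'$. The truncations converge to $K$ in norm. Each is a finite matrix of graded operators in $w$, so its essential norm is at most
\[\sup_{w,\omega}\|k_0(\cdot,\cdot,w,\omega)\|_{L^2(dx\,dx')}\le C\sup|k_0|.\]
Thus $\iota$ extends to $C_c(G\ltimes S)$, continuously for the inductive limit topology. By Renault's disintegration theorem \cite{Re}, such a representation is bounded by the full $C^*$-norm. The groupoid $G\ltimes S$ is amenable, so its full and reduced norms agree \cite{ADR}. Hence $\|K\|_{\rm ess}\le\|\sigma(K)\|$. Proposition~\ref{symbol} gives the opposite inequality.
\end{proof}

\section{Geometric examples}\label{s:geo}

In case (I), take $V=TM$, $m=2$ and $A=D_H^2$. If $H$ is the orthogonal complement of the leaves, then $p$ is the length of $\theta|_H$. So (H1) holds. The function $p$ is conserved and $|\dot\theta|\le C|\theta|$, so the flow is complete on $\Omega$. Condition (H3) says exactly that the metric is bundle-like.

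In case (II), let $\pi:X\to M$ be the projection, and put $V=(d\pi)^{-1}T\F_M$. A foliated chart $(x,z)$ of $M$ gives coordinates $(x,y,z)$ on $X$. Here $y$ ranges over the space $Y$ of positive definite $q\times q$ matrices, and the leaves of $\F$ are given by $(y,z)=\mathrm{const}$. Give $Y$ the $GL_q$-invariant metric $\frac14\tr((y^{-1}\dot y)^2)$, which is complete and of nonpositive curvature. Give $TX/V$ the tautological metric $y$.

The operator $Q$ of \cite{CM} acts on $E=\bigwedge(V/F)^*\otimes\bigwedge(TX/V)^*$. It is a symmetric differential operator of graded order $2$, with principal symbol
\[(\epsilon_\eta\iota_\eta-\iota_\eta\epsilon_\eta)\otimes(-1)^{\deg}+1\otimes i(\epsilon_\zeta-\iota_\zeta),\]
where $\epsilon$ and $\iota$ denote exterior and interior multiplication. The two terms anticommute. So $A_0=Q^2$ has order $m=4$, and
\[p=(|\eta|_y^4+|\zeta|_y^2)^{1/4}.\]
Thus (H1) and (H3) hold. The flow fixes $x,\xi,z,\zeta$, and moves $y$ with speed $|\eta|^3p^{-3}\le1$. Since $|\eta|\le p$, it is complete on $\Omega$. Finally, $G=G_M\ltimes X$ is Hausdorff and amenable whenever $G_M$ is.

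Theorems~\ref{A}, \ref{C} and \ref{D} now follow from Theorems~\ref{wave}, \ref{egorov}, \ref{flow} and \ref{solv}. Theorem~\ref{B} follows from Theorem~\ref{poisson} and the next two propositions.

\begin{prop}\label{periods}
In case (II), let $f_t(s(\gamma))=r(\gamma)$ with $t\ne0$. Then $\gamma$ covers a semisimple loop $\gamma_0$ in $M$, and $|t|=\ell(\gamma_0)$.
\end{prop}

\begin{proof}
The flow fixes the point of $M$, so $\gamma$ covers a loop. Its linear holonomy $h$ carries $(y,\eta,\zeta)$ at time $0$ to $(y,\eta,\zeta)$ at time $t$.

Let $J=\langle\eta,y\rangle$ be the momentum of the isometries $y\mapsto e^\tau y$. It is $GL_q$-invariant, so $J(t)=J(0)$. But
\[\dot J=-\frac d{d\tau}\Big|_{\tau=0}p(e^\tau y,e^{-\tau}\eta,\zeta)=\frac{|\zeta|_y^2}{4p^3}.\]
Hence $\zeta=0$, and $y(\tau)$ is a unit speed geodesic that $h$ translates by $t$.

In a suitable basis, $y(\tau)=e^{2\tau Z}$ with $Z$ symmetric and $\tr Z^2=1$. Then $h^Te^{2(\tau+t)Z}h=e^{2\tau Z}$ for all $\tau$. So $O=e^{tZ}h$ is orthogonal and commutes with $Z$. Thus $h=e^{-tZ}O$ is a normal matrix, and $\sum\log^2|\mu_j|=t^2$.
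\end{proof}

\begin{prop}\label{attained}
In case (II), let $\gamma$ be a semisimple loop with $\ell=\ell(\gamma)>0$ and with no $\mu_j$ equal to $1$. Then $\Theta_K$ is singular at $\ell$ for some $K\in\Psi^{0,-\infty}$.
\end{prop}

\begin{proof}
Let $h(z)$, with $h(0)=0$, be the holonomy germ of $\gamma$. It lifts to $\kappa(y,z)=(\kappa_zy,h(z))$, where each $\kappa_z$ is an isometry of $Y$. In a suitable basis $dh(0)=e^{-\ell Z}O$ as above, so $\kappa_0$ translates a geodesic by $\ell$. Since the curvature is nonpositive, the smooth function $\delta(y)=d(y,\kappa_0y)$ attains its minimum $\ell$ at a point $y_0$ of this geodesic.

\emph{Step 1: an oscillatory integral.} Along the geodesic choose coordinates in which $y_1$ is a Busemann function, with $y_1(\kappa_0y_0)=y_1(y_0)-\ell$. Let $\nu_0$ be the covector $dy_1$ at $(y,z)=(y_0,0)$. For the initial phase $y_1$, the eikonal equation has the smooth solution $y_1+t$. So for covectors near $\nu_0$ it is solvable for $0\le t\le\ell+1$.

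Let $B$ be microsupported near $\nu_0$, with $x$ near the base point, and equal to $1$ in a smaller neighbourhood. The short time construction of Theorem~\ref{wave} then represents $e^{itP}B$ on this whole interval by one operator \eqref{fio}. Its phase is $x\xi+\phi(t,y,\eta,\zeta)$, and $\phi$ is even in $\zeta$. Its principal amplitude $b_0$ is invertible along the trajectory of $\nu_0$, since it solves a linear transport equation with initial value $1$.

Let $\Pi_e$ be the projection onto a unit vector $e(x)\in C_c^\infty$ with small support. Put
\[K=\Pi_e\otimes\kappa^*k(w,D_w)\in\Psi^{0,-\infty},\]
where $k$ is a matrix symbol supported near $f_{-\ell}\nu_0$. Then $K\equiv BK$, so $\Theta_K(t)-\tr KW(t)$ is smooth. Integrate out $x$ and $\xi$ as in Lemma~\ref{comp}, and apply Lemma~\ref{wkb} to $k(w,D_w)$. Near $\ell$, modulo smooth functions, this gives
\[\Theta_K(t)=\int e^{i[\phi(t,\kappa_zy,\eta,\zeta)-y\eta+(h(z)-z)\zeta]}\,c\;dy\,dz\,d\eta\,d\zeta.\]
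Here $c$ is classical of order $0$. Its leading term is a positive multiple of $\tr(k_0\tilde b_0)$. The matrix $\tilde b_0=\int|e|^2b_0|_{\xi=0}\,dx$ is invertible, because $\supp e$ is small.

\emph{Step 2: integration in $z$ and $\zeta$.} Since $dh(0)-1$ is invertible, $u=h(z)-z$ is a coordinate. Write $\rho=|\eta|$. The region $|\zeta|\ge\rho^{5/4}$ is negligible, by integration by parts in $u$. Cut it off, and let $g$ be the product of $e^{i\phi}c$, the cutoff and the Jacobian.

By evenness, $\pd_\zeta\phi=O(|\zeta|\rho^{-3})$. Hence $\pd_u^\alpha\pd_\zeta^\beta g=O(\rho^{|\alpha|-5|\beta|/4})$, and so
\[\iint e^{iu\zeta}g\,du\,d\zeta\sim(2\pi)^q\sum_\alpha\frac{i^{|\alpha|}}{\alpha!}\,\pd_u^\alpha\pd_\zeta^\alpha g\big|_{u=\zeta=0}.\]
Put $\phi^0=\phi|_{\zeta=0}$. Each term on the right is $e^{i\phi^0(t,\kappa_0y,\eta)}$ times a classical symbol in $\eta$, of negative order if $\alpha\ne0$.

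\emph{Step 3: reduction to the distance function.} The space $Y$ has no conjugate points. So the phase $\phi^0(t,y',\eta)-y\eta$ parametrizes part of the conormal bundle of $\{t=d(y,y')\}$. Change the phase function to $\rho(t-d(y,y'))$ \cite[\S25.1]{H}, and then put $y'=\kappa_0y$. Near $\ell$, modulo smooth functions,
\[\Theta_K(t)=\int_1^\infty\!\!\int e^{i\rho(t-\delta(y))}\,c'(y,\rho)\,dy\,d\rho,\]
with $c'$ classical of order $j=(\dim Y-1)/2$.

The amplitude $c'$ depends linearly and microlocally on $k$. Its leading term is $\rho^j\tr(k_0(\nu(y))N(y))$. Here $N(y)$ is invertible, and $\nu(y)$ is the unit covector at $\kappa_0y$ pointing to $y$. The map $\nu$ is an embedding. We can therefore choose the terms of $k$ successively so that $c'\sim\rho^j\chi(y)$, where $\chi\ge0$ has small support and $\chi(y_0)>0$.

\emph{Step 4: positivity.} Let $\mu$ be the image of the measure $\chi\,dy$ under $\delta$. Then $\Theta_K(t)=\int_1^\infty e^{i\rho t}\rho^j\hat\mu(\rho)\,d\rho$ near $\ell$, modulo smooth functions. Suppose that this is smooth near $\ell$. Since $\mu$ is real, microlocal ellipticity shows that $\mu$ is smooth near $\ell$. As $\mu$ vanishes on $(-\infty,\ell)$, it follows that $\mu([\ell,\ell+\varepsilon])=O(\varepsilon^\infty)$. But $\delta(y)-\ell\le C|y-y_0|$ gives $\mu([\ell,\ell+\varepsilon])\ge c\,\varepsilon^{\dim Y}$, a contradiction.
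\end{proof}

We finish by showing that $\cR$ cannot be replaced by a class of operators that preserve smooth sections.

\begin{prop}\label{counter}
There are a Riemannian foliation with a bundle-like metric and a function $u\in C^\infty(M)$ such that $e^{it|D_H|}u\notin H^\varepsilon(M)$ for all $t\ne0$ and $\varepsilon>0$.
\end{prop}

\begin{proof}
Let $U\in SL_2(\mathbb Z)$ be hyperbolic, and let $M$ be the quotient of $\mathbb T^2\times\mathbb R$ by $(x,y+1)\sim(Ux,y)$, foliated by the tori. Take a metric $g_y+dy^2$ in which each $g_y$ is flat of area $1$. On functions, $D_H^2=-\pd_y^2$.

Fix $n_0\in\mathbb Z^2\setminus\{0\}$ and put $n_j=(U^T)^{-j}n_0$, so that $|n_j|\ge ce^{c|j|}$. The map
\[\varphi\mapsto u_\varphi=\sum_j\varphi(y+j)e^{2\pi in_j\cdot x}\]
is an isometry $L^2(\mathbb R)\to L^2(M)$ that intertwines translations in $y$. If $u_\varphi\in H^\varepsilon$, then $e^{c\varepsilon|y|}\varphi\in L^2$, so $\hat\varphi$ is real analytic.

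Take $u=u_\varphi$ with $0\ne\varphi\in C_c^\infty$. Then $e^{it|D_H|}u$ corresponds to the Fourier transform $e^{it|\eta|}\hat\varphi(\eta)$, which is not analytic for $t\ne0$.
\end{proof}

Both terms in \cite[Theorem 1.1]{K1} preserve $C^\infty$, so that statement fails in this example. So does \cite[Theorem 1.3]{K1}, applied to the projection onto $u$. Theorems~\ref{A} and \ref{C} hold in this example, with remainders in $\cR$.

\end{document}
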